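\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=0pt}
\title{\Large A Short Proof of the Sharp Tail Bound for Sums of i.i.d.\\
Nonnegative Random Variables via Exponential Tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chi, Sun and Wang recently proved a conjecture of \L{}uczak, Mieczkowska and
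\v{S}ileikis: if $X_1,\ldots,X_k$ are i.i.d.\ and nonnegative with mean at most
$x\le1/k$, then
\[
  \Prob(X_1+\cdots+X_k\ge1)\le\max\{1-(1-x)^k,(kx)^k\}.
\]
They also found the extremal laws, and deduced the Erd\H{o}s Matching Conjecture
for large matchings. We give a short, self-contained proof of the inequality and
of all its equality cases. The main tool is a monotonicity property of
exponentially tilted tail probabilities, obtained by adding one more summand and
symmetrizing.
\end{abstract}

\section{Introduction}

\subsection{The largest tail probability of a nonnegative i.i.d.\ sum}

How likely can a sum of $k$ nonnegative i.i.d.\ random variables be to reach one,
given only a bound on the mean? For a Borel law $\mathsf P$ on $[0,\infty)$, write
$F_k(\mathsf P)$ for this probability, and let $\Phi_k(x)$ be its supremum over
the laws of mean at most $x$. When $x\le1/k$ there are two natural candidates,
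\[
  \mathsf B_x=(1-x)\delta_0+x\delta_1
  \quad\text{and}\quad
  \mathsf C_{k,x}=(1-kx)\delta_0+kx\delta_{1/k},
\]
which give $1-(1-x)^k$ and $(kx)^k$.

Hoeffding and Shrikhande~\cite{HS} showed that one of them is optimal when $k=2$.
\L{}uczak, Mieczkowska and \v{S}ileikis~\cite{LMS} conjectured the same for all $k$
and confirmed it for $k=3$. Results on hypergraph matchings later gave the case
$k=4$~\cite{FLMW,HHL} and the range $x\le3/(5k-2)$~\cite{FK}. The range
$x\le1/(k+1)$ follows from the solution of Feige's conjecture~\cite{FHWYZZ}, of
which Milojevi\'c and Sudakov~\cite{MS} give a short proof. The whole conjecture was
settled by Chi, Sun and Wang~\cite{CSW}. In the statement of their main theorem,
$\beta_k$ denotes, for $k\ge2$, the only root of $1-(1-x)^k=(kx)^k$ in $(0,1/k)$.

\begin{theorem}[Chi--Sun--Wang~{\cite[Theorem~1.2]{CSW}}]\label{thm:main}
Let $k\ge1$. Then $\Phi_k(x)=\max\{1-(1-x)^k,(kx)^k\}$ for $0\le x\le1/k$, and
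$\Phi_k(x)=1$ for $x\ge1/k$. Among the laws of mean at most $x$, those attaining
$\Phi_k(x)$ are:
\begin{enumerate}
  \item $\mathsf B_x$ alone, if $k=1$ and $0\le x\le1$;
  \item $\mathsf B_x$ alone, if $k\ge2$ and $0\le x<\beta_k$;
  \item $\mathsf B_x$ and $\mathsf C_{k,x}$, if $k\ge2$ and $x=\beta_k$;
  \item $\mathsf C_{k,x}$ alone, if $k\ge2$ and $\beta_k<x\le1/k$;
  \item all laws concentrated on $[1/k,\infty)$, if $x>1/k$.
\end{enumerate}
\end{theorem}

The only earlier proof we know occupies Sections~2--7 and the appendix
of~\cite{CSW}. It combines an iterated truncation, an interpolation scheme and,
for $k\ge6$, a detailed study of the support of a maximizer. It also invokes
Kellerer's duality theorem, Shevtsova's Berry--Esseen bound and an inequality
from~\cite{FHWYZZ}. The proof given here needs none of these. Apart from the
standard compactness argument that produces a maximizer, it uses only calculus,
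and it treats all $k\ge3$ together.

\subsection{Relation to the Erd\H{o}s Matching Conjecture}

Tail bounds of this kind control fractional matchings in hypergraphs~\cite{AFHRS,LMS}.
In~\cite[Section~8]{CSW}, Theorem~\ref{thm:main} is combined with a covering lemma
of Cao, Liu and Zhang~\cite{CLZ} and with stability arguments to prove the
Erd\H{o}s Matching Conjecture for each fixed uniformity and all large matching
numbers. That deduction does not depend on how Theorem~\ref{thm:main} is proved.
We neither repeat nor shorten it.

\subsection{Proof outline for Theorem~\ref{thm:main}}

It is enough to treat $x=\beta_k$. After rescaling, the mean is at most $1$ and the
threshold is $t=k+c$, where $0.458<c\le1/2$. A maximizer $X$ has an atom at zero
and satisfies a first-order optimality condition. These preliminaries fill
Section~\ref{sec:reduction}.

The new step is Lemma~\ref{lem:tilt}. Tilt the common law by $\e^{-sz}$. As $s$
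grows, the tail probability decreases to zero, and its rate of decrease is an
explicit function of the Laplace transform times a nonincreasing factor.
Integrating in $s$ bounds the tail probability. Differentiating at $s=0$ bounds the
mean deficit of the sum on the event that it misses the threshold. Laplace
transforms are then estimated by those of two-point laws.

We apply the lemma in two ways. If $X$ has small variance, or if $\esssup X<2$, we
use the atom at zero to compare $X$ with $\mathsf C_{k,\beta_k}$
(Section~\ref{sec:small}). Otherwise we use the optimality condition at both ends of
the support to compare $X$ with $\mathsf B_{\beta_k}$ (Section~\ref{sec:large}).
Section~\ref{sec:final} assembles the proof, and the appendix verifies the
numerical bounds that we need.

Several ideas are borrowed, although everything is proved below. From~\cite{CSW} we
take the reduction to $\beta_k$, the atom at zero, the optimality condition with
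its consequence~\eqref{eq:deficit}, and the relations~\eqref{eq:thinning}
and~\eqref{eq:budget}. To obtain the atom without duality we shift and rescale, as
is done for fractional covers in~\cite{AFHRS}. The two-point comparison goes back to
Bennett~\cite{Bennett}. The mean deficit and the conditional variance of the sum
also drive the cap-move form~\cite{HN,MS} of Ling's proof~\cite{Ling} of Samuels'
conjecture. Finally, Lemma~\ref{lem:tilt}(ii) is close to \cite[Lemma~4.3]{CSW},
which concerns maximizers, and to the exchange inequalities of Wen and
Lv~\cite{WL} for random subset sums.

\section{Reduction and structure of maximizing laws}\label{sec:reduction}

Until Section~\ref{sec:final} we assume $k\ge2$ and put $n=k-1$. We write
$z_+=\max\{z,0\}$ and $\E[Z;\mathcal E]=\E[Z\1_{\mathcal E}]$.

\subsection{The crossing mean}

For $x=1/(k+y)$ with $y\ge0$, we have
\begin{equation}\label{eq:g}
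  \frac{1-(1-x)^k}{(kx)^k}
  =\Bigl(1+\frac yk\Bigr)^k-\Bigl(1+\frac{y-1}k\Bigr)^k
  =\int_0^1\Bigl(1+\frac{y-u}k\Bigr)^{k-1}\dd u=:g_k(y).
\end{equation}
The function $g_k$ is strictly increasing and unbounded, and $g_k(0)<1$. So there is
exactly one $c>0$ with $g_k(c)=1$, and $\beta_k=1/(k+c)$. Moreover, $\mathsf B_x$
is strictly better than $\mathsf C_{k,x}$ for $0<x<\beta_k$, and strictly worse for
$\beta_k<x\le1/k$. We fix the notation
\[
  t=k+c,\qquad a=\frac kt,\qquad
  T=\frac{a^k}{1-a^k}=\Bigl(\frac t{t-1}\Bigr)^k-1,
\]
where the last equality restates $a^k=1-(1-1/t)^k$. For $k=2$ we have $c=1/2$. For
larger $k$ we use the following bounds, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:constants}
If $k\ge3$, then
\[
  0.458<c<\frac12,\qquad
  \frac{1-c}{c^2}\ge\frac52-\frac1k\ge\frac{13}6,\qquad
  \e-1<T<1.8.
\]
\end{lemma}

Given a random variable $X$, let $X_1,X_2,\ldots$ be independent copies of it and
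let $S_j=X_1+\cdots+X_j$. Multiplying all values by $t$ turns the case $x=\beta_k$
of Theorem~\ref{thm:main} into the next proposition. The other cases are deduced
from it in Section~\ref{sec:final}.

\begin{proposition}\label{prop:crossing}
If $X\ge0$ and $\E X\le1$, then $\Prob(S_k\ge t)\le a^k$. Equality holds exactly for
the two laws of mean one on $\{0,t\}$ and on $\{0,t/k\}$.
\end{proposition}

\subsection{The atom at zero and the optimality condition}

Call $X$ a \emph{maximizer} if it maximizes $\Prob(S_k\ge t)$ subject to $X\ge0$ and
$\E X\le1$. Maximizers exist. Indeed, replacing $X$ by $\min\{X,t\}$ does not change
this probability, the laws on $[0,t]$ of mean at most one form a weakly compact
set, and the product measure of the closed set $\{z_1+\cdots+z_k\ge t\}$ is upper
semicontinuous in the law. For a maximizer, put
\[
  p=\Prob(S_k<t),\qquad G(z)=\Prob(S_n+z<t),\qquad b=\esssup X.
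\]
Thus $\E G(X)=p$, and $p\ge1-a>0$ by Markov's inequality.

\begin{lemma}[cf.~{\cite[Proposition~2.10 and Observation~4.1]{CSW}}]\label{lem:max}
Every maximizer $X$ has the following properties.
\begin{enumerate}
  \item $\E X=1$, $b\le t$ and $\Prob(X=0)\ge1-a$.
  \item There is $D>0$ such that
  \begin{equation}\label{eq:contact}
    G(X)=p\Bigl(1-\frac{X-1}D\Bigr)\quad\text{almost surely.}
  \end{equation}
  In particular, $G(0)=p+p/D$ and $0\le G(b)\le p\bigl(1-(b-1)/D\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $X$ by $t$ with probability $\eta$ multiplies $p$ by $(1-\eta)^k$. If
$\E X<1$, this is admissible for small $\eta>0$. Hence every maximizer has mean one.
Since $\min\{X,t\}$ is a maximizer too, $X\le t$ almost surely.

For $0<\eta<t/k$, let $X'=t(X-\eta)_+/(t-k\eta)$. Then $S_k\ge t$ implies
$X_1'+\cdots+X_k'\ge t$. If $\E X'<1$, then $X'$ would be a maximizer of mean less
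than one. So $\E X'\ge1$, that is, $\E\min\{X,\eta\}\le a\eta$. Dividing by $\eta$ and
letting $\eta\to0$ gives $\Prob(X>0)\le a$.

(ii) Let $\mathsf P$ be the law of $X$ and fix $z\in[0,t]$. Because of the atom at
zero, $\mathsf P+\eta(\delta_z-z\mathsf P+(z-1)\delta_0)$ is a probability law of
mean one for small $\eta\ge0$. The derivative of $\Prob(S_k<t)$ at $\eta=0$ is
$k[G(z)-zp+(z-1)G(0)]$, and it must be nonnegative. Thus
\[
  G(z)\ge G(0)-z\,(G(0)-p)\qquad(0\le z\le t).
\]
Since $G(t)=0$ and $G(0)\ge p>0$, we get $G(0)>p$. Set $D=p/(G(0)-p)$. At $z=X$ both
sides of the display have expectation $p$, so they agree almost surely. This
is~\eqref{eq:contact}. The bound on $G(b)$ follows because $G$ is nonincreasing
and~\eqref{eq:contact} holds at points of $[0,b]$ arbitrarily close to $b$.
\end{proof}

\section{Tail and deficit bounds from exponential tilting}\label{sec:tilt}

In this section $Z$ is any bounded nonnegative random variable with $\E Z=1$. Let
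$Z_1,Z_2,\ldots$ be independent copies of $Z$, and write
\[
  \Sigma_j=Z_1+\cdots+Z_j,\qquad L_Z(s)=\E\,\e^{-s(Z-1)}.
\]

\begin{lemma}\label{lem:tilt}
Let $j\ge1$, $\gamma\in\mathbb R$ and $\tau=j+\gamma$, and suppose that
$\Prob(\Sigma_j<\tau)>0$.
\begin{enumerate}
  \item Whenever the integral below is finite,
  \[
    \Prob(\Sigma_j\ge\tau)\le\E[j-\Sigma_j;\Sigma_j<\tau]
    \int_0^\infty\frac{\e^{-(\gamma-1)s}}{L_Z(s)^{j+1}}\dd s.
  \]
  \item The mean deficit $r=\E[\tau-\Sigma_j\mid\Sigma_j<\tau]$ satisfies
  $(r-1)(r-\gamma)\le j\Var Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=\Sigma_{j+1}-\tau$, $\bar Z=\Sigma_{j+1}/(j+1)$ and
\[
  \Lambda(s)=\E\bigl[(\Sigma_j-jZ_{j+1})\e^{-sU};\Sigma_j\ge\tau\bigr].
\]
We have $\Sigma_j-jZ_{j+1}=(j+1)(\bar Z-Z_{j+1})$, and $\Sigma_j\ge\tau$ means
$Z_{j+1}\le U$. As $U$ and $\bar Z$ are symmetric in the $j+1$ variables,
\[
  \Lambda(s)=\E\bigl[\Omega\,\e^{-sU}\bigr],\qquad\text{where}\quad
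  \Omega=\sum_{i=1}^{j+1}(\bar Z-Z_i)\1_{\{Z_i\le U\}}.
\]
The indicator selects the smallest of the $Z_i$, whose average is at most $\bar Z$.
Hence $\Omega\ge0$. If $U<0$ it selects none of them, and $\Omega=0$. Therefore
\emph{$\Lambda$ is nonincreasing}.

(i) Consider the tilted tail probability
\[
  \pi(s)=L_Z(s)^{-j}\,\E\bigl[\e^{-s(\Sigma_j-j)};\Sigma_j\ge\tau\bigr].
\]
We have $\pi(0)=\Prob(\Sigma_j\ge\tau)$, and
$\pi(s)\le1/\E\,\e^{s(\tau-\Sigma_j)}\to0$ as $s\to\infty$. Differentiate, and in
the numerator write $L_Z$ and $L_Z'$ as expectations over $Z_{j+1}$. This gives
\[
  -\pi'(s)=\e^{-(\gamma-1)s}L_Z(s)^{-(j+1)}\Lambda(s).
\]
Now integrate over $s\ge0$, using
$\Lambda(s)\le\Lambda(0)=\E[\Sigma_j-j;\Sigma_j\ge\tau]=\E[j-\Sigma_j;\Sigma_j<\tau]$.

(ii) Let $W=\tau-\Sigma_j$. Averaging over $Z_{j+1}$, we find
\[
  0\le-\Lambda'(0)=\E\bigl[(W-1)(W-\gamma)-j\Var Z;\ W\le0\bigr].
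\]
Since $W$ has mean $\gamma$ and variance $j\Var Z$, the integrand has total
expectation zero. So $\E[(W-1)(W-\gamma)\mid W>0]\le j\Var Z$, and Jensen's
inequality finishes the proof.
\end{proof}

To estimate $L_Z$ we use the Laplace transform of the centered law on $\{-h,d\}$,
where $h,d>0$:
\[
  \ell_{h,d}(s)=\frac{d\,\e^{hs}+h\,\e^{-ds}}{d+h}.
\]

\begin{lemma}\label{lem:two}
If $Z\le1+d$ and $\Var Z=\kappa hd$ with $0<\kappa\le1$, then
$L_Z(s)\ge\ell_{h,d}(\kappa s)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $P$ be the quadratic polynomial that agrees with $z\mapsto\e^{-sz}$ at $d$ and is
tangent to it at $-\kappa h$. The third derivative of $\e^{-sz}$ is nonpositive, so
the remainder formula for Hermite interpolation gives $\e^{-sz}\ge P(z)$ for $z\le d$.
The centered law on $\{-\kappa h,d\}$ has the same first two moments as $Z-1$. Hence
$L_Z(s)\ge\E P(Z-1)=\ell_{\kappa h,d}(s)$. Since $\e^{-sz}$ lies below its chord on
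$[-\kappa h,d]$, we also have
$\ell_{\kappa h,d}(s)\ge\ell_{\kappa h,\kappa d}(s)=\ell_{h,d}(\kappa s)$.
\end{proof}

We shall also use that $Z\le1+d$ implies
\begin{equation}\label{eq:var}
  \Var Z=d-\E[Z(1+d-Z)]\le d,
\end{equation}
with equality only if $Z\in\{0,1+d\}$ almost surely.

\section{Maximizing laws with small variance or small support}\label{sec:small}

Let $X$ be a maximizer. By Lemma~\ref{lem:max}(i), $X$ has the law of $IY/a$, where
$I$ is a Bernoulli variable of mean $a$, and $Y$ is independent of $I$ with $\E Y=1$
and $0\le Y\le ab\le k$. Define $\sigma\ge0$ and $\rho\ge1$ by
\[
  \sigma^2=k\Var Y=\rho(\rho-1).
\]
If $\sigma=0$, then $X$ takes values in $\{0,t/k\}$. If $k\ge3$ and $\rho\ge1/c$,
then $\sigma^2\ge13/6$ by Lemma~\ref{lem:constants}.

\begin{proposition}\label{prop:small}
Let $\sigma>0$. If $\rho<1/c$, or if $k\ge3$ and $b<2$, then $\Prob(S_k\ge t)<a^k$.
\end{proposition}

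\subsection{An integral estimate for small support}

\begin{lemma}\label{lem:integral}
Suppose that $k\ge3$, $\rho\ge1/c$ and $b<2$, and put $\theta_0=1-5/(4k)$. Then
\[
  \sigma^2\int_0^\infty L_Y(s)^{-k}\dd s\le\sqrt{2\sigma^2+\theta_0^2}.
\]
\end{lemma}

\begin{proof}
Since $8ck\ge3t$, we have $Y\le2a=2-2c/t\le1+d$ with $d=1-3/(4k)$. Put
$h=\sigma^2/(kd)$, which is at most $1$ by~\eqref{eq:var}. Lemma~\ref{lem:two} gives
$L_Y\ge\ell:=\ell_{h,d}$. The function $\psi=k\ell'/\ell$ increases from $\psi(0)=0$
to $kh$, and
\[
  \psi'=(kh-\psi)(d+\psi/k)=\sigma^2-(d-h)\psi-\psi^2/k.
\]
Let $m_i=\int_0^\infty\psi^i\ell^{-k}\dd s$. As $(\ell^{-k})'=-\psi\ell^{-k}$,
we have $m_1=1$, and integration by parts gives
\[
  m_2=\sigma^2m_0-(d-h)-\frac{m_2}k,\qquad
  m_3=2\sigma^2-2(d-h)m_2-\frac{2m_3}k.
\]
By Cauchy--Schwarz, $m_2^2\le m_1m_3=m_3$. With $\theta=d-h+m_2/k$, the two identities
therefore yield
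\[
  \sigma^2m_0=m_2+\theta,\qquad m_2(m_2+2\theta)\le2\sigma^2.
\]
Hence $(\sigma^2m_0)^2\le2\sigma^2+\theta^2$, and it remains to show
$|\theta|\le\theta_0$. We have $\theta\ge d-1\ge-\theta_0$. If
$\theta>\theta_0=d-1/(2k)$, then $m_2>kh-1/2\ge\sigma^2-1/2\ge5/3$ and $2\theta>7/6$.
This gives $m_2(m_2+2\theta)>\frac{17}6m_2>2m_2+1>2\sigma^2$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

Let $R_j$ be the sum of $j$ independent copies of $Y$, with $R_0=0$. For $1\le i\le k$,
put
\[
  f_i=\Prob(R_{k-i}\ge k),\qquad \omega_i=\binom ki\Bigl(\frac ck\Bigr)^i.
\]
Both sequences are nonincreasing, $\omega_1=c$, and $\sum_i\omega_i=a^{-k}-1=1/T$.
Let $q=\Prob(R_k<k)$, which is positive because $\sigma>0$. Conditioning on how many of
the $k$ copies of $I$ vanish gives
\begin{equation}\label{eq:thinning}
  a^{-k}\,\Prob(S_k\ge t)=1-q+\sum_i\omega_if_i.
\end{equation}
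So we must prove $\sum_i\omega_if_i<q$.

Let $w=\E(k-R_k)_+=\E(R_k-k)_+$. Lemma~\ref{lem:tilt}(ii) with $j=k$ and $\gamma=0$
shows that $w/q\le\rho$. Also
\begin{equation}\label{eq:step}
  \E(R_{j+1}-k)_+\ge\E[R_{j+1}-k;R_j\ge k]=\E(R_j-k)_++\Prob(R_j\ge k).
\end{equation}
Summing over $0\le j<k$, we obtain
\begin{equation}\label{eq:budget}
  \sum_if_i\le w\le\rho q.
\end{equation}
If $\rho<1/c$, then $\sum_i\omega_if_i\le c\rho q<q$, as required.

Now assume that $k\ge3$, $b<2$ and $\rho\ge1/c$. By~\eqref{eq:step} with $j=n$, we have
$\E[n-R_n;R_n<k]=\E[R_n-n;R_n\ge k]\le w$. Lemma~\ref{lem:tilt}(i) with $j=n$ and
$\gamma=1$, followed by Lemma~\ref{lem:integral}, gives
\[
  f_1\le\rho q\int_0^\infty L_Y(s)^{-k}\dd s\le H(\rho)\,q,
  \qquad\text{where}\quad
  H(y)=\frac{\sqrt{2y(y-1)+\theta_0^2}}{y-1}.
\]
On $(1,\infty)$, the function $H^2=2+2(y-1)^{-1}+\theta_0^2(y-1)^{-2}$ is decreasing
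and is a sum of log-convex functions. So $H$ is decreasing and convex. Since
$\theta_0<1$, we have $H(3.52)<1.718<T$. If $\rho\ge3.52$, it follows that
$\sum_i\omega_if_i\le f_1/T<q$.

If $1/c\le\rho\le3.52$, we use~\eqref{eq:budget} as well:
\[
  \sum_i\omega_if_i\le(\omega_1-\omega_2)f_1+\omega_2\sum_if_i\le K(\rho)\,q,
  \qquad K(y)=(\omega_1-\omega_2)H(y)+\omega_2y.
\]
As $K$ is convex, it suffices to check that $K<1$ at the two endpoints. At $y=1/c$,
Lemma~\ref{lem:constants} gives
\[
  \bigl(y(y-1)-1\bigr)^2-1-\theta_0^2
  \ge\Bigl(\frac32-\frac1k\Bigr)^2-1-\theta_0^2
  =\frac14-\frac1{2k}-\frac9{16k^2}>0.
\]
This says that $H(y)<y$, so $K(1/c)<\omega_1/c=1$. At the other endpoint, we use
$\omega_3/\omega_2=(k-2)c/(3k)>0.05$ to get
\[
  K(3.52)<1.718(\omega_1+\omega_2)+0.084\,\omega_2
  <1.718(\omega_1+\omega_2+\omega_3)\le\frac{1.718}T<1.
\]
This proves Proposition~\ref{prop:small}.\qed

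\section{Maximizing laws with large variance and large support}\label{sec:large}

\begin{proposition}\label{prop:large}
Let $k\ge3$, and let $X$ be a maximizer with $\rho\ge1/c$ and $b\ge2$. Then
$\Prob(S_k\ge t)\le a^k$, with equality only if $X\in\{0,t\}$ almost surely.
\end{proposition}

We keep these hypotheses throughout the section. The inequality to be proved is
$(1-p)/p\le T$. Put $v=\Var X$ and $d=b-1\ge1$. By Lemma~\ref{lem:max}
and~\eqref{eq:var},
\[
  v\le d\le t-1=n+c\qquad\text{and}\qquad d\le D.
\]
We shall compare $X-1$ with the centered law on $\{-h,N\}$, where
\[
  N=\min\{y\ge d:\ y(y-c)\ge nv\},\qquad h=\frac{N-c}n.
\]
This $h$ is chosen so that one value $1+N$ and $n$ values $1-h$ add up to exactly $t$.
The number $y=n+c$ is admissible in the minimum, so $N\le n+c$ and $0<h\le1$. Also
$v\le hN$, with equality if $N>d$.

The representation $X=IY/a$ gives $kv=c+(1+c/k)\sigma^2$. Since $\sigma^2\ge13/6$, we
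have $kv>2.9$ if $k=3$ and $kv>2.6$ if $k\ge4$. In both cases $nv>1.9$, and therefore
$N>1.6$. Finally, set
\[
  A=\Bigl(1+\frac hN\Bigr)^n-1,\qquad M=1+\frac{(khN-c)A}{N-c}.
\]
We show first that $(1-p)/p\le M/D$, and then that $M\le TD$.

\subsection{The optimality condition at zero}

\begin{lemma}\label{lem:odds}
We have $(1-p)/p\le M/D$, and the inequality is strict if $v<hN$.
\end{lemma}

\begin{proof}
By symmetry and~\eqref{eq:contact}, $\E[k-S_k;S_k<t]=k\E[(1-X)G(X)]=kvp/D$. Hence
\begin{equation}\label{eq:deficit}
  \E(t-S_k)_+=p\Bigl(c+\frac{kv}D\Bigr).
\end{equation}
The left side is at least $\E[t-S_k;S_n<t]=\E[n-S_n;S_n<t]+cG(0)$. As $G(0)=p+p/D$,
we get $\E[n-S_n;S_n<t]\le(kv-c)p/D$, and also $1-p=p/D+\Prob(S_n\ge t)$.
Lemma~\ref{lem:tilt}(i) with $j=n$ and $\gamma=1+c$ now gives
\[
  D\,\frac{1-p}p\le1+(kv-c)\int_0^\infty\e^{-cs}L_X(s)^{-k}\dd s.
\]
Let $\kappa=v/(hN)\le1$. By Lemma~\ref{lem:two}, the integral is at most
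\[
  \int_0^\infty\e^{-c\kappa s}\ell_{h,N}(\kappa s)^{-k}\dd s
  =\frac1{\kappa(N+h)}\int_0^1\Bigl(\frac{N+hy}{N+h}\Bigr)^{-k}\dd y
  =\frac A{\kappa(N-c)}.
\]
Here we substituted $y=\e^{-(N+h)\kappa s}$ and used $c+kh=N+h$. It remains to note that
$0<(kv-c)/\kappa=khN-c/\kappa\le khN-c$, with strict inequality if $\kappa<1$.
\end{proof}

\begin{lemma}\label{lem:M}
We have $M\le TN-0.244(1-h)$.
\end{lemma}

\begin{proof}
Using $nh=N-c$, we can rewrite $M$ as
\[
  M=N\Bigl[\Bigl(1+\frac hN\Bigr)^k-1\Bigr]+(1-h)\Bigl[1-\frac{cA}{N-c}\Bigr].
\]
Now $T=\bigl(1+\frac1{n+c}\bigr)^k-1$ and $\frac1{n+c}-\frac hN=\frac{c(1-h)}{N(n+c)}$.
Bounding $(1+z)^k$ below by its tangent at $z=h/N$, we obtain
\[
  TN-M\ge(1-h)\Gamma,\qquad\text{where}\quad
  \Gamma=\frac{kc(1+A)}{n+c}-1+\frac{cA}{N-c}.
\]
Put $\lambda=1-c/N$. Then $0<\lambda\le n/(n+c)$ and $1+A=(1+\lambda/n)^n$. The
function $(1+\lambda/n)^n\e^{-\lambda}$ decreases in $\lambda$. Comparing with its
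value at $n/(n+c)$ and using $1+T>\e$ gives
\[
  \frac{k(1+A)}{n+c}\,\e^{-\lambda}\ge a(1+T)\,\e^{-n/(n+c)}
  >a\,\e^{c/(n+c)}>a\Bigl(1+\frac ck\Bigr)=1.
\]
Moreover, $c/(N-c)=(1-\lambda)/\lambda$, and $A\ge\lambda+\lambda^2/4$ because $n\ge2$.
Thus
\[
  \Gamma\ge0.458\,\e^\lambda-\tfrac34\lambda-\tfrac14\lambda^2.
\]
The derivative of the right side is convex, and it is negative at $0$ and at $1$. So
the right side decreases on $[0,1]$, and $\Gamma\ge0.458\,\e-1>0.244$.
\end{proof}

\subsection{The optimality condition at the top of the support}

\begin{lemma}\label{lem:D}
We have $D\ge N-\frac2{15}(1-h)$.
\end{lemma}

\begin{proof}
Since $D\ge d$, we may assume that $N>d$. Then $v=hN$ and $nv=N(N-c)$. Let
$r=\E[t-b-S_n\mid S_n<t-b]$ if $G(b)>0$, and let $r=0$ otherwise. Because $X_k\le b$,
\[
  (t-S_k)_+\le(b-X_k)\1_{\{S_k<t\}}+(t-b-S_n)_+.
\]
By Lemma~\ref{lem:max}(ii), the two terms on the right have expectations
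$\E[(b-X)G(X)]=p(d+v/D)$ and $rG(b)\le rp(1-d/D)$. Together with~\eqref{eq:deficit},
this gives $c+nv/D\le d+r(1-d/D)$, which rearranges to
\[
  (N-d)(N+d-c)\le(D-d)(r+d-c).
\]
If $r\le N$, then $D\ge N$ and we are done. Otherwise write $r=N+\varepsilon$ with
$\varepsilon>0$. Since $d\ge v=hN$ and $d\ge1$, the last display yields
\begin{equation}\label{eq:gap}
  N-D\le\frac{(N-d)\,\varepsilon}{r+d-c}\le(1-h)\,\frac{N\varepsilon}{N+\varepsilon+1-c}.
\end{equation}
Lemma~\ref{lem:tilt}(ii) with $j=n$ and $\gamma=c-d$ gives
\[
  (r-1)(r+1-c)\le(r-1)(r+d-c)\le N(N-c),
\]
that is, $2N\varepsilon\le1-c+\varepsilon(c-\varepsilon)$. Using $N>1.6$ and
$0.458<c<1/2$, we conclude that
\begin{align*}
  \tfrac4{15}(N+\varepsilon+1-c)-2N\varepsilon
  &\ge\tfrac4{15}N-\tfrac{11}{15}(1-c)-\varepsilon\bigl(c-\tfrac4{15}-\varepsilon\bigr)\\
  &>0.42-0.4-\bigl(\tfrac7{60}\bigr)^2>0.
\end{align*}
So the last fraction in~\eqref{eq:gap} is less than $2/15$.
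\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Since $T<1.8$, Lemmas~\ref{lem:D} and~\ref{lem:M} give
\[
  TD\ge TN-0.24(1-h)\ge M+0.004(1-h).
\]
By Lemma~\ref{lem:odds}, $(1-p)/p\le M/D\le T$. Equality requires both $h=1$ and
$v=hN$. In that case $v=t-1$, and~\eqref{eq:var} shows that $X\in\{0,t\}$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\subsection{The crossing mean}

\begin{proof}[Proof of Proposition~\ref{prop:crossing}]
Both laws in the statement give $\Prob(S_k\ge t)=a^k$. Since maximizers exist, it
suffices to show that every maximizer $X$ has one of these laws. We know that $\E X=1$
and $\Prob(S_k\ge t)\ge a^k$. If $\sigma=0$, then $X\in\{0,t/k\}$. If $\sigma>0$, then
$\rho\ge1/c$ by Proposition~\ref{prop:small}. For $k=2$ this means $\Var Y\ge1$. As
$Y\le2$, \eqref{eq:var} then forces $Y\in\{0,2\}$, so $X\in\{0,t\}$. For $k\ge3$,
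Proposition~\ref{prop:small} also gives $b\ge2$, and $X\in\{0,t\}$ by
Proposition~\ref{prop:large}.
\end{proof}

\subsection{All other means}

The passage from $\beta_k$ to a general $x$ follows
\cite[Propositions~2.4 and~7.3]{CSW}. We return to the threshold $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A law has $F_k(\mathsf P)=1$ exactly when it gives no mass to $[0,1/k)$. Since
$\delta_{1/k}$ is such a law, this settles $x>1/k$. If $k=1$ and $x\le1$, take
expectations in $\1_{\{z\ge1\}}\le z$, which is strict for $z\notin\{0,1\}$. This gives
$\Phi_1(x)=x$ and~(i).

Let $k\ge2$ and $\beta=\beta_k$, and let $\mathsf P$ have mean at most $x\le1/k$. The
case $x=\beta$ is Proposition~\ref{prop:crossing}.

If $x<\beta$, put $\eta=(1-\beta)/(1-x)$ and $\mathsf P'=\eta\mathsf P+(1-\eta)\delta_1$.
This law has mean at most $\beta$, so
\[
  \eta^k\bigl(1-F_k(\mathsf P)\bigr)=1-F_k(\mathsf P')\ge(1-\beta)^k.
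\]
Thus $F_k(\mathsf P)\le1-(1-x)^k=F_k(\mathsf B_x)$. In case of equality, $\mathsf P'$ is
optimal at $\beta$ and has an atom at $1$. So $\mathsf P'=\mathsf B_\beta$ and
$\mathsf P=\mathsf B_x$.

If $\beta<x\le1/k$, put $\eta=\beta/x$ and $\mathsf P'=\eta\mathsf P+(1-\eta)\delta_0$.
Again the mean is at most $\beta$, so
\[
  \eta^kF_k(\mathsf P)\le F_k(\mathsf P')\le(k\beta)^k.
\]
Thus $F_k(\mathsf P)\le(kx)^k=F_k(\mathsf C_{k,x})$. In case of equality, $\mathsf P'$ is
$\mathsf B_\beta$ or $\mathsf C_{k,\beta}$, so $\mathsf P$ is $\mathsf B_x$ or
$\mathsf C_{k,x}$. The first is excluded because $1-(1-x)^k<(kx)^k$ by~\eqref{eq:g}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:constants}}\label{app}

The lower bound on $c$ is obtained as in~\cite[Section~3.3]{CSW}. By~\eqref{eq:g}, the
inequality $1+z\le\e^z$ and Jensen's inequality,
\[
  1=g_k(c)\le\int_0^1\e^{(c-u)(k-1)/k}\dd u\le\bigl(\e^c(1-\e^{-1})\bigr)^{(k-1)/k}.
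\]
Hence $c\ge-\log(1-\e^{-1})>0.458$.

Next put $\eta=1/2-c$, $z=1-\eta/k>0$ and $y=(k-1)(k-2)/(24k^2)\in(0,1/24)$. The binomial
theorem gives
\[
  1=\Bigl(z+\frac1{2k}\Bigr)^k-\Bigl(z-\frac1{2k}\Bigr)^k\ge z^{k-1}+yz^{k-3}.
\]
So $z<1$, that is, $c<1/2$. Bernoulli's inequality then gives
$1\ge(1+y)\bigl(1-\eta(k-1)/k\bigr)$. Thus $\eta(k-1)/k\ge y/(1+y)\ge24y/25$, which means
that $\eta\ge(k-2)/(25k)\ge1/75$. Expanding in powers of $\eta$, we get
\[
  \frac{1-c}{c^2}=\frac{2+4\eta}{(1-2\eta)^2}\ge2+12\eta+40\eta^2
  \ge2+\frac{25}2\eta\ge\frac52-\frac1k.
\]

Finally, the logarithmic mean of $t-1$ and $t$ lies between their geometric and
arithmetic means, so
\[
  1<\frac k{t-1/2}\le k\log\frac t{t-1}=\log(1+T)\le\frac k{\sqrt{t(t-1)}}.
\]
For $k\ge3$ we have $t(t-1)=k^2-(1-2c)k-c(1-c)\ge k^2-0.084k-0.25>0.944k^2$. Therefore
$1<\log(1+T)<1.0293<\log2.8$.\qed

\end{document}
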